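\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\x{\times}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Cobfib}{\Cob_{\mathrm{fib}}}

\title[Nilpotence in Lagrangian cobordism groups]{Nilpotence and a filtration on the Lagrangian cobordism group of a closed symplectic manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~niz-Brea showed that, in the symplectic $2n$-torus over a polarized tropical affine torus, a Pontryagin product of $n+1$ differences of fibers is null-cobordant. We prove this for any $n+1$ Lagrangian cycles of degree zero, without a polarization, and show that $n$ factors never suffice. More generally, the integral Lagrangian cobordism group of every closed symplectic $2n$-manifold has a filtration of Bloch--Beilinson type, so that any $n+1$ null-homologous correspondences together annihilate it.

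We then determine the exact order of nilpotence of the action of symplectic isotopies on any class. Finally, for $n\geq 2$, we realize all the resulting relations between embedded Lagrangians by embedded cobordisms, compatibly with gradings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Two tuples of Lagrangians in a symplectic manifold $X$ are \emph{cobordant}, in the sense of Arnold \cite{Arn}, if they form the left and right ends of a Lagrangian in $X\x\C$ that is cylindrical at infinity. These relations define an abelian group $\Cob(X)$. Unless we say otherwise, Lagrangians and cobordisms are immersed and oriented, and they may also be required to be Spin and graded (see Section~\ref{sec:branes}). Groups of this kind tend to be infinite-dimensional \cite{SS20}, so one looks for structure that makes them manageable.

Mu\~niz-Brea found such a structure for tori. Let $B$ be a tropical affine $n$-torus and let
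$$
X(B)=T^*B/T^*_\Z B=B\x B^\vee .
$$
The fibers $F_b=\{b\}\x B^\vee$ generate a subgroup $\Cobfib(X(B))$, which is a ring for the Pontryagin product $F_b\star F_{b'}=F_{b+b'}$. The powers $F^k\Cobfib(X(B))$ of the ideal spanned by the differences $F_b-F_{b'}$ form the \emph{parallelotope filtration}.

\begin{thm}[{\cite[Theorem 1]{MB}}]\label{thm:MB}
If $B$ is polarized, then $F^{n+1}\Cobfib(X(B))=0$.
\end{thm}

The proof uses tropical theta functions. It therefore needs the polarization, and it applies only to fibers in tori. We remove all three restrictions and determine when the bound is attained.

\subsection{Main results}
Adding Lagrangians along the fibers of the projection $\pi':X(B)\to B^\vee$ extends $\star$ to all of $\Cob(X(B))$. Let $\deg z\in\Z$ be the degree of a class $z$ over $B^\vee$. Up to sign, this is its intersection number with the zero section.

\begin{mainthm}[= Theorem~\ref{thm:tori} and Corollary~\ref{cor:sharp}]\label{main:tori}
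Let $B$ be any tropical affine torus of dimension $n\geq1$, and let $X=X(B)$. If $z_0,\dots,z_n\in\Cob(X)$ have degree zero, then
$$
z_0\star\dots\star z_n=0 .
$$
No class of non-zero degree is nilpotent. The parallelotope filtration satisfies
$$
F^{n+1}\Cobfib(X)=0,\qquad F^n\Cobfib(X)\neq0 .
$$
\end{mainthm}

Thus both the hypothesis on the $z_i$ and the number of factors are optimal. The $z_i$ need not be made of fibers, and they need not be null-homologous.

A general symplectic manifold has no Pontryagin product, but Lagrangian correspondences still act on its cobordism group. Let $\Cob(X)_{\hom}$ be the kernel of $\Cob(X)\to H_n(X;\Z)$.

\begin{mainthm}[= Theorem~\ref{thm:filtration} and Proposition~\ref{prop:last}]\label{main:filtration}
Every closed symplectic manifold $X$ of dimension $2n$ has a canonical decreasing filtration $N^\bullet\Cob(X)$, with $N^0=\Cob(X)$, such that:
\begin{enumerate}
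\item $N^1\Cob(X)=\Cob(X)_{\hom}$ and $N^{n+1}\Cob(X)=0$;
\item composition of Lagrangian correspondences satisfies $N^j\circ N^k\subset N^{j+k}$;
\item $N^n\Cob(X)\neq0$.
\end{enumerate}
\end{mainthm}

Call a symplectomorphism \emph{homologically trivial} if its graph is homologous to the diagonal over $\Z$. This holds if it is homotopic to the identity. It also holds if $H_*(X;\Z)$ is torsion-free and is fixed pointwise. For any $n+1$ such maps, which need not commute, Theorem~\ref{main:filtration} gives
\begin{equation}\label{eq:cube}
(\phi_0-1)(\phi_1-1)\cdots(\phi_n-1)\,z=0\qquad\text{for all }z\in\Cob(X).
\end{equation}
Theorem~\ref{thm:MB} is the case in which $X$ is a polarized torus, $z$ is a fiber and the $\phi_i$ are translations.

For symplectic isotopies we can say exactly how many factors are needed. The action of an isotopy on $\Cob(X)$ depends only on its flux $a\in H^1(X;\R)$, and we denote it by $\tau_a$. Every Lagrangian lifts to a certain fibration $E\to X$, recalled in Section~\ref{sec:h}. A class $c\in H^n(E;\Q)$ therefore defines a characteristic number $\langle c,z\rangle$.

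\begin{mainthm}[= Theorem~\ref{thm:exact} and Corollary~\ref{cor:length}]\label{main:exact}
Let $X$ be closed, let $z\in\Cob(X)$ and let $k\geq1$. The identity
$$
(\tau_{a_1}-1)\cdots(\tau_{a_k}-1)\,z=0
$$
holds for all $a_i\in H^1(X;\R)$ if and only if $\langle u_1\cdots u_k\,c,z\rangle=0$ for all $u_i\in H^1(X;\Q)$ and $c\in H^{n-k}(E;\Q)$. It holds for all $a_i$ and all $z$ if and only if $k>n$ or every product $u_1\cdots u_k$ vanishes in $H^k(E;\Q)$.
\end{mainthm}

The criterion is rational, but the identity is in the integral cobordism group.

\subsection{Embedded cobordisms}
The cobordisms of \cite{MB} are immersed. Polterovich surgery removes double points, but it preserves a grading only at double points of degree one. We show that double points of every degree can be removed.

\begin{mainthm}[= Theorem~\ref{thm:embedded}]\label{main:embedded}
Let $n\geq2$. Every relation $\sum L_i^-=\sum L_j^+$ in $\Cob(X)$ between embedded Lagrangians is realized by one embedded cobordism with exactly these ends. The cobordism is oriented, Spin and graded whenever the definition of $\Cob(X)$ requires it.
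\end{mainthm}

For example, let $L$ be embedded. For $S=\{i_1<\dots<i_r\}\subset\{0,\dots,n\}$ put $\phi_S=\phi_{i_1}\cdots\phi_{i_r}$. Then \eqref{eq:cube} yields an embedded cobordism from the $2^n$ Lagrangians $\phi_S(L)$ with $|S|$ even to the $2^n$ with $|S|$ odd.

\begin{remark}
These cobordisms cannot in general be made unobstructed. Sheridan--Smith \cite{SS21} showed that, if $B$ contains no tropical curve, there is no tautologically unobstructed cobordism between two different tuples of pairwise distinct fibers. That result is quoted in \cite[Section 1.2]{MB} as showing that the polarization is necessary. However, it concerns a smaller class of cobordisms than the one defining the group in \cite[Section 2.3]{MB}, so it does not conflict with Theorem~\ref{main:tori}. We make no claim here about unobstructed cobordism groups.
\end{remark}

\subsection{Connections with Chow groups and earlier work}
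Theorem~\ref{thm:MB} is the symplectic counterpart of Bloch's theorem on Pontryagin powers of zero-cycles on an abelian variety \cite{Blo}. For a general smooth projective variety, the Bloch--Beilinson conjecture predicts a finite filtration on rational Chow groups which begins with homological equivalence and is respected by correspondences \cite{Jan}. Theorem~\ref{main:filtration} establishes the analogous properties for Lagrangian cobordism, with integer coefficients. This is only an analogy, and we deduce nothing about Chow groups. A different nilpotence theorem from algebraic geometry has recently been carried over to tropical cycles by Corradini \cite{Cor}.

Our main tool is the description of $\Cob(X)$ as a stable homotopy group. For exact $X$ it is due to Eliashberg \cite{Eli} and was developed by Audin \cite{Aud}. The general case is due to Rathel-Fournier \cite{RF}. Sheridan--Smith had already observed that immersed cobordisms between fibers can exist when unobstructed ones do not \cite{SS21}. Theorem~\ref{main:embedded} rests on the Lagrangian caps of Eliashberg--Murphy \cite{EMu} and on the Maslov-zero example of Ekholm--Eliashberg--Murphy--Smith \cite{EEMS}.

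\subsection{Idea of the proofs}
From \cite{MB} we take the idea of representing each factor by a Lagrangian with small support, so that the product is empty. There the representatives are lifts of tropical hypersurfaces. We obtain them instead from a moving lemma: for suitable open sets $U$, the only obstruction to moving a class into $U$ is its fundamental class in $H_n(X,U;\Z)$. Theorem~\ref{main:tori} then follows by the Lusternik--Schnirelmann argument, since an $n$-torus is covered by $n+1$ cubes. The filtration in Theorem~\ref{main:filtration} is the filtration by skeleta, as in Atiyah--Hirzebruch \cite{AH}, and general position shows that it is multiplicative.

For Theorem~\ref{main:exact} we write all the $k$-fold differences of $z$ as images of one universal class, which lies in a $\Q$-vector space. Since $\R$ has infinite dimension over $\Q$, sufficiently independent fluxes detect this class. For Theorem~\ref{main:embedded} we insert, near each double point, a Maslov-zero filling of a loose Legendrian. The looseness then allows the double points to be cancelled.

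\section{Background}

\subsection{Branes and cobordisms}\label{sec:branes}
Throughout, $(X,\omega)$ is a closed symplectic manifold of dimension $2n$. We fix one of the following settings. All our results hold in each of them.
\begin{enumerate}
\item[(a)] $X$ is arbitrary, and a brane structure is an orientation.
\item[(b)] $X$ has a Spin structure, and a brane structure is an orientation together with a Spin structure.
\item[(c)] $X$ has a complex volume form, and hence a Spin structure. A brane structure is as in (b), together with a grading, that is, a lift to $\R$ of the $S^1$-valued phase of the oriented tangent planes. Symplectomorphisms are graded accordingly \cite{Sei}.
\end{enumerate}
The setting of \cite{MB} is (b), or (c) if gradings are included. On $X(B)$ and on its fibers we use translation-invariant structures.

A \emph{brane} is a Lagrangian immersion $f:L\to X$ of a closed manifold with a brane structure. The group $\Cob(X)$ consists of branes modulo immersed Lagrangian cobordisms with brane structure, and addition is disjoint union. The inverse of a brane is the same immersion with another brane structure. We define $\Cob(U)$ for an open set $U\subset X$ in the same way. A class is \emph{supported in $U$} if it lies in the image of $\Cob(U)$.

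\begin{lem}\label{lem:generic}
A relation $\sum L_i^-=\sum L_j^+$ in $\Cob(X)$ between embedded branes is realized by a cobordism whose ends lie over distinct rays, and whose only self-intersections are finitely many transverse double points.
\end{lem}
\begin{proof}
Take an immersed cobordism between the two disjoint unions and bend its ends to distinct heights in $\C$. It is now embedded outside a compact set. A generic compactly supported Lagrangian perturbation makes it self-transverse, with no triple points.
\end{proof}

In \cite{MB} the generators are embedded and weakly exact, and cobordisms are immersed with clean self-intersections. By Lemma~\ref{lem:generic} that group is a subgroup of our $\Cob(X)$. In particular the two versions of $\Cobfib$ agree.

\subsection{Correspondences and the Pontryagin product}\label{sec:corr}
Let $K\to X_0^-\x X_1$ and $K'\to X_1^-\x X_2$ be branes. After an arbitrarily small Hamiltonian perturbation their maps to $X_1$ are transverse. The fiber product $K\x_{X_1}K'$ is then an immersed Lagrangian in $X_0^-\x X_2$ \cite[Lemma 2.0.5]{WW10}, and it inherits a brane structure \cite{WW10,WW15}. The construction applies equally when one of the factors is a cobordism. It therefore defines a bilinear map
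$$
\circ:\Cob(X_1^-\x X_2)\x\Cob(X_0^-\x X_1)\to\Cob(X_0^-\x X_2);
$$
see \cite[Proposition C.2]{HH} and \cite[Section 2.4]{MB}. Taking $X_0$ to be a point gives the action of correspondences on cobordism groups. The graph of a symplectomorphism $\phi$, with its natural brane structure, acts as $\phi$.

For $X=X(B)$, the Pontryagin product is given by Subotic's addition correspondence \cite{Sub} for the fibration $\pi'$. If $L,L'\to B^\vee$ are transverse, then $L\star L'$ is the immersion
$$
L\x_{B^\vee}L'\to X,\qquad \big((q,p),(q',p)\big)\mapsto(q+q',p).
$$
We normalize the brane structure so that $F_b\star F_{b'}=F_{b+b'}$, and the degree so that $\deg F_b=1$. Then
\begin{equation}\label{eq:star}
\pi'(L\star L')\subset\pi'(L)\cap\pi'(L'),\qquad \deg(L\star L')=\deg L\cdot\deg L' .
\end{equation}
The second formula follows by counting points over a common regular value.

\subsection{The h-principle}\label{sec:h}
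A \emph{formal brane} $(L,f,\Phi,\lambda)$ consists of:
\begin{itemize}
\item a closed $n$-manifold $L$ and a map $f:L\to X$;
\item a stable isomorphism of complex bundles $\Phi:TL\otimes\C\cong f^*TX$;
\item a primitive $\lambda$ of $f^*\omega$, taken modulo exact forms;
\item a brane structure, where the phase is the argument of $\det\Phi$.
\end{itemize}
A brane gives a formal brane with $\Phi=df\otimes\C$ and $\lambda=0$.

These data are classified as follows. Let $\mathcal L\to X$ be the bundle of stable Lagrangian Grassmannians with brane structure. In the three settings, its fiber is the homotopy fiber of $BSO\to BU$, of $BSpin\to BU$ and of $BSpin\to BSU$ respectively. It carries a tautological oriented stable bundle $\gamma$, which we normalize to have rank zero. Give $\R$ the discrete topology, and let $E$ be the homotopy fiber of
$$
\mathcal L\to X\xrightarrow{[\omega]}K(\R,2).
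$$
Then $E\to\mathcal L$ is a principal $K(\R,1)$-fibration, and $E\to X$ is a fibration with \emph{connected} fiber. A formal brane amounts to a map $g:L\to E$ with a stable isomorphism $TL\cong g^*\gamma$. Acting on $g$ by a map $L\to K(\R,1)$ changes $\lambda$ by the corresponding class in $H^1(L;\R)$.

For a space $Y$ over $\mathcal L$, let $M(Y)$ be the Thom spectrum of $-\gamma$ on $Y$. Let $\Omega_n(Y)=\pi_nM(Y)$ be the associated bordism group.

\begin{thm}[{\cite[Theorem 1.1]{RF}}]\label{thm:RF}
For every open $U\subset X$, passing to formal branes gives an isomorphism $\Cob(U)\cong\Omega_n(E|_U)$. These isomorphisms are compatible with inclusions.
\end{thm}

The statement in \cite{RF} is for setting (a). Its proof destabilizes $\Phi$ and uses the Gromov--Lees theorem to deform a formal immersion, or a formal cobordism relative to its boundary, into a genuine one. The domain is never changed. Spin structures and gradings are carried along these deformations, so the same proof covers (b) and (c).

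For $z=[L,g]$ and $c\in H^n(E;\Q)$ we put $\langle c,z\rangle=\int_Lg^*c$. Cohomology classes of $X$ are pulled back to $E$ without change of notation.

\section{Filtering the whole cobordism group}

\subsection{A moving lemma}

\begin{lem}\label{lem:moving}
Let $U\subset X$ be open, and let $z$ be the class of a brane $f:L\to X$. Then $z$ is supported in $U$ in each of the following cases:
\begin{enumerate}
\item $f$ is homotopic to a map into $U$;
\item $H_i(X,U;\mathcal A)=0$ for all $i<n$ and all local systems $\mathcal A$ on $X$, and $f_*[L]$ vanishes in $H_n(X,U;\Z)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Theorem~\ref{thm:RF} it suffices to show that $z$ comes from $\Omega_n(E|_U)$. In case (1), lift the homotopy to $E$.

In case (2), consider the Serre spectral sequence of the pair $(E,E|_U)$ over $(X,U)$. Its terms $E^2_{s,t}$ vanish for $s<n$. As the fiber is connected, we obtain
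$$
H_i(E,E|_U;\Z)=0\quad(i<n),\qquad H_n(E,E|_U;\Z)\cong H_n(X,U;\Z).
$$
Since $\gamma$ is oriented, the Thom isomorphism identifies these groups with the homology of the connective spectrum $M(E)/M(E|_U)$. By the Hurewicz theorem, the $n$-th homotopy group of this spectrum is $H_n(X,U;\Z)$. Hence there is an exact sequence
$$
\Omega_n(E|_U)\to\Omega_n(E)\to H_n(X,U;\Z),
$$
in which the second map sends $z$ to the image of $f_*[L]$.
\end{proof}

\subsection{The filtration by skeleta}

\begin{defn}
Choose a smooth triangulation of $X$. We define $N^k\Cob(X)$ to be the subgroup of classes represented by a brane $f:L\to X$ that is homotopic to a map into the $(n-k)$-skeleton.
\end{defn}

By cellular approximation this does not depend on the triangulation. A skeleton of negative dimension is empty.

We will use the following fact about a closed triangulated manifold $Y$. Let $D_d(Y)$ be the subcomplex of the barycentric subdivision spanned by the barycenters of the simplices of dimension greater than $d$. Then
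$$
\dim D_d(Y)\leq\dim Y-d-1,
$$
and $Y\setminus D_d(Y)$ deformation retracts onto the $d$-skeleton. This remains true for $d<0$, when $D_d(Y)=Y$.

\begin{thm}\label{thm:filtration}
We have $N^0\Cob(X)=\Cob(X)$, $N^1\Cob(X)=\Cob(X)_{\hom}$ and $N^{n+1}\Cob(X)=0$. For closed symplectic manifolds $X_0,X_1,X_2$,
$$
N^j\Cob(X_1^-\x X_2)\circ N^k\Cob(X_0^-\x X_1)\subset N^{j+k}\Cob(X_0^-\x X_2).
$$
\end{thm}
\begin{proof}
The statement about $N^0$ is cellular approximation. A brane that maps to the empty set is empty, so $N^{n+1}=0$. An $n$-cycle in the $(n-1)$-skeleton is null-homologous, so $N^1\subset\Cob(X)_{\hom}$. For the converse let $U=X\setminus D_{n-1}(X)$. The pair $(X,U)$ has no homology below degree $n$ with any local coefficients. By Lemma~\ref{lem:moving}(2), every null-homologous class is supported in $U$, and so lies in $N^1$.

Now let $\dim X_i=2n_i$, and put $d=n_0+n_2-j-k$. Let $S\subset X_0\x X_1$ be the $(n_0+n_1-k)$-skeleton, let $S'\subset X_1\x X_2$ be the $(n_1+n_2-j)$-skeleton, and let $D=D_d(X_0\x X_2)$. We may assume that $S$ and $S'$ are non-empty. Then
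$$
\dim S+\dim S'+\dim D\leq 2(n_0+n_1+n_2)-1 .
$$
Consider the submanifold
$$
\Delta=\big\{\big((x_0,x_1),(x_1,x_2),(x_0,x_2)\big)\big\}\subset(X_0\x X_1)\x(X_1\x X_2)\x(X_0\x X_2).
$$
It has codimension $2(n_0+n_1+n_2)$. It submerses onto the third factor, so motions of the first two factors span its normal bundle. Apply parametric transversality to each product of simplices. This gives diffeomorphisms $\psi$ and $\psi'$ of the first two factors, isotopic to the identity, such that $\psi(S)\x\psi'(S')\x D$ misses $\Delta$. By compactness there are open sets $U\supset\psi(S)$ and $U'\supset\psi'(S')$ such that $U\x U'\x D$ misses $\Delta$.

Take classes in $N^k\Cob(X_0^-\x X_1)$ and $N^j\Cob(X_1^-\x X_2)$. By Lemma~\ref{lem:moving}(1) they have representatives $K$ in $U$ and $K'$ in $U'$. A small Hamiltonian perturbation makes these transverse over $X_1$ and keeps them in $U$ and $U'$. The composition $K'\circ K$ then misses $D$. It is therefore homotopic into the $d$-skeleton, which means that its class lies in $N^{j+k}$.
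\end{proof}

\begin{cor}\label{cor:nilpotent}
Any $n+1$ null-homologous classes in $\Cob(X^-\x X)$, applied in succession, annihilate $\Cob(X)$. Any $2n+1$ of them compose to zero in $\Cob(X^-\x X)$. In particular \eqref{eq:cube} holds.
\end{cor}
\begin{proof}
Each such class lies in $N^1$, and so raises the filtration by one. For \eqref{eq:cube}, use the differences between the graphs of the $\phi_i$ and the diagonal.
\end{proof}

\subsection{Pontryagin products vanish}

\begin{thm}\label{thm:tori}
Let $B$ be a tropical affine $n$-torus. If $z_0,\dots,z_n\in\Cob(X(B))$ have degree zero, then $z_0\star\dots\star z_n=0$. No power of a class of non-zero degree vanishes.
\end{thm}
\begin{proof}
Identify $B^\vee$ with $\R^n/\Z^n$ and fix $0<\epsilon<1/(2n+2)$. For $0\leq i\leq n$ let
$$
C_i=\Big\{p\in B^\vee : \operatorname{dist}\big(p_j,\tfrac{i}{n+1}\big)\geq\epsilon\text{ for }j=1,\dots,n\Big\}.
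$$
This is an embedded closed cube. Each of the $n$ coordinates of a point excludes it from at most one $C_i$, so the $n+1$ cubes cover $B^\vee$.

Put $U_i=B\x(B^\vee\setminus C_i)$. By excision, for any local system $\mathcal A$,
$$
H_*(X(B),U_i;\mathcal A)\cong H_{*-n}(B;\mathcal A|_B).
$$
These groups vanish below degree $n$. For $\mathcal A=\Z$ the group in degree $n$ is $\Z$, and the fundamental class of a brane maps to its degree, up to sign. By Lemma~\ref{lem:moving}(2), $z_i$ has a representative $L_i$ in $U_i$.

Perturb the $L_i$ one at a time, keeping $L_i$ in $U_i$, so that the successive fiber products are transverse. By \eqref{eq:star}, the product $L_0\star\dots\star L_n$ lies over $\bigcap_i(B^\vee\setminus C_i)=\emptyset$, so it is empty. The last assertion follows from the multiplicativity of the degree.
\end{proof}

Differences of fibers have degree zero. Hence $F^{n+1}\Cobfib(X(B))=0$ for every $B$.

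\section{The exact order of nilpotence}

\subsection{Flux and characteristic numbers}

\begin{lem}\label{lem:flux}
Let $\phi_t$ be a symplectic isotopy of $X$ from the identity, with flux $a$. Then $\phi_1$ sends the class of $(L,f,\Phi,\lambda)$ to the class of $(L,f,\Phi,\lambda-f^*a)$.
\end{lem}
\begin{proof}
Under $(x,t)\mapsto\phi_t(x)$, the form $\omega$ pulls back to $\omega+dt\wedge\alpha_t$. Here each $\alpha_t$ is closed and $a=[\int_0^1\alpha_t\,dt]$. Map $L\x[0,1]$ to $X$ by $\phi_t\circ f$, and equip it with $d\phi_t\circ\Phi$ and the primitive $\lambda-f^*\int_t^1\alpha_s\,ds$. This is a formal cobordism between the two formal branes.
\end{proof}

Thus $\tau_a$ is well defined, and $\tau_a\tau_b=\tau_{a+b}$.

Let $P\subset\R$ be the $\Q$-span of the periods of $\omega$, which is finite-dimensional. If $R\supset P$ is a $\Q$-subspace of $\R$, then $[\omega]$ comes from $H^2(X;R)$. Let $E_R$ be the homotopy fiber of the resulting map $\mathcal L\to K(R,2)$. A splitting $\R=R\oplus R'$ gives an equivalence
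\begin{equation}\label{eq:split}
E\simeq E_R\x K(R',1)
\end{equation}
over $\mathcal L$, compatible with the action of $K(\R,1)=K(R,1)\x K(R',1)$. Here we use models of Eilenberg--MacLane spaces that are topological abelian groups, functorial in the coefficient group.

\begin{thm}\label{thm:exact}
Let $H\subset H^1(X;\Q)$ be a subspace, let $z\in\Cob(X)$ and let $k\geq1$. The following are equivalent:
\begin{enumerate}
\item $(\tau_{a_1}-1)\cdots(\tau_{a_k}-1)z=0$ for all $a_1,\dots,a_k\in H\otimes\R$;
\item $\langle u_1\cdots u_k\,c,z\rangle=0$ for all $u_1,\dots,u_k\in H$ and $c\in H^{n-k}(E;\Q)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $A=K(H^\vee,1)$, so that $H^*(A;\Q)=\bigwedge H$. Let $u:X\to A$ induce the inclusion of $H$ on first cohomology. Represent $z$ by $g:L\to E$, lying over $f:L\to X$. The map $(g,uf,\dots,uf)$ defines a class $\zeta\in\Omega_n(E\x A^k)$. Let $e_i$ be the idempotent endomorphism of this group induced by sending the $i$-th copy of $A$ to its base point, and put
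$$
\zeta'=(1-e_1)\cdots(1-e_k)\,\zeta .
$$

\emph{Step 1: $\zeta'=0$ if and only if (2) holds.}
We have $M(E\x A^k)=M(E)\wedge(A^k)_+$, and $\prod(1-e_i)$ is the projection to the wedge summand $M(E)\wedge A^{\wedge k}$. The reduced integral homology of $A$ is $\bigwedge^{>0}H^\vee$, which is a $\Q$-vector space. This summand is therefore a rational spectrum, and its Hurewicz map is an isomorphism. By the Thom and K\"unneth isomorphisms, $\zeta'=0$ if and only if
$$
\langle v_1\cdots v_k\,c,z\rangle=0\qquad\text{for all }v_i\in\textstyle\bigwedge^{>0}H\text{ and }c\in H^*(E;\Q).
$$
We may take each $v_i$ to be a monomial, and absorb all but one of its factors into $c$. So this condition is equivalent to (2).

\emph{Step 2: (2) implies (1).}
An element $a_i\in H\otimes\R=\Hom(H^\vee,\R)$ induces a homomorphism $\bar a_i:A\to K(\R,1)$, and $\bar a_iu$ classifies $a_i\in H^1(X;\R)$. Using the principal action, define a map over $\mathcal L$ by
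$$
\mu:E\x A^k\to E,\qquad \mu(y,x_1,\dots,x_k)=y-\sum_i\bar a_i(x_i).
$$
By Lemma~\ref{lem:flux}, for every $S\subset\{1,\dots,k\}$ the map $\mu_*$ sends $(\prod_{i\in S}e_i)\zeta$ to $(\prod_{i\notin S}\tau_{a_i})z$. Therefore
\begin{equation}\label{eq:universal}
\mu_*\zeta'=(\tau_{a_1}-1)\cdots(\tau_{a_k}-1)\,z .
\end{equation}
If (2) holds, the left side vanishes by Step 1.

\emph{Step 3: (1) implies (2).}
Suppose that (2) fails, so that $\zeta'\neq0$. Apply \eqref{eq:split} to a splitting $\R=P\oplus P'$. As $L$ is compact, the second component of $g$ sends $\pi_1$ of each component of $L$ into a finite-dimensional subspace of $P'$. Adding these subspaces to $P$, we obtain a splitting $\R=R\oplus R'$ with $R$ finite-dimensional, such that $g$ is homotopic over $\mathcal L$ to a map into $E_R\x\{0\}$. The construction of $\zeta'$ then gives a class $\zeta'_R\in\Omega_n(E_R\x A^k)$ that maps to $\zeta'$. In particular $\zeta_R'\neq0$.

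Since $R'$ is infinite-dimensional, we can choose $a_i\in\Hom(H^\vee,R')$ such that the sum map $(H^\vee)^k\to R'$ is injective. It then has a linear left inverse. For this choice, the restriction
$$
\mu:E_R\x A^k\to E_R\x K(R',1)\simeq E
$$
has a left inverse over $\mathcal L$, and so is injective on $\Omega_n$. Hence the class \eqref{eq:universal} is non-zero, and (1) fails.
\end{proof}

\subsection{The bounds are sharp}

\begin{cor}\label{cor:sharp}
For every tropical affine $n$-torus $B$ we have $F^n\Cobfib(X(B))\neq0$.
\end{cor}
\begin{proof}
Take $H=H^1(B^\vee;\Q)$ and $z=F_0$. The operators $\tau_a$ with $a\in H\otimes\R$ are the translations by elements of $B$. Since $\langle dp_1\cdots dp_n,F_0\rangle=\pm1$, Theorem~\ref{thm:exact} provides $b_1,\dots,b_n\in B$ with $(F_{b_1}-F_0)\star\dots\star(F_{b_n}-F_0)\neq0$.
\end{proof}

The same argument with $H=H^1(X(B);\Q)$ shows that every homologically non-trivial class in $\Cob(X(B))$ has a non-zero $n$-fold difference under translations of $X(B)$.

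\begin{prop}\label{prop:last}
For every closed symplectic $2n$-manifold, $N^n\Cob(X)\neq0$.
\end{prop}
\begin{proof}
Write $\R=P\oplus P'$. Map the framed torus $T^n$ to $E_P\x K(P',1)$ by a map whose first component is constant and whose second component is injective on $\pi_1$. Its fundamental class is non-zero in $H_n(K(P',1);\Q)=\bigwedge^nP'$. Its projection to $X$ is constant, so by Theorem~\ref{thm:RF} it defines a non-zero class supported in a ball. Such a class lies in $N^n$.
\end{proof}

Let $\ell(X)$ be the largest $k\geq0$ for which some operator $(\tau_{a_1}-1)\cdots(\tau_{a_k}-1)$ is non-zero on $\Cob(X)$.

\begin{cor}\label{cor:length}
The number $\ell(X)$ is the largest $k\leq n$ for which some product of $k$ classes in $H^1(X;\Q)$ is non-zero in $H^k(E;\Q)$.
\end{cor}
\begin{proof}
Theorem~\ref{thm:RF} gives $\Cob(X)\otimes\Q\cong H_n(E;\Q)$. So, by Theorem~\ref{thm:exact}, we have $\ell(X)\geq k$ if and only if some class $u_1\cdots u_k\,c\in H^n(E;\Q)$ is non-zero. This requires $k\leq n$ and $u_1\cdots u_k\neq0$. Conversely, suppose that these two conditions hold. The class $u_1\cdots u_k$ is pulled back from $E_P$, so by \eqref{eq:split} we may take for $c$ any non-zero class in $H^{n-k}(K(P',1);\Q)$.
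\end{proof}

\begin{example}
Suppose that $X$ is rationally formal, for instance K\"ahler \cite{DGMS}. Write $[\omega]=\sum t_i\omega_i$, where the $t_i$ form a basis of $P$ and $\omega_i\in H^2(X;\Q)$. Rationally, $E_P\to X$ is the principal fibration that kills the $\omega_i$ and the classes $\mathrm{ch}_{2j+1}(TX)$. Its Sullivan model is the Koszul complex of these classes over $H^*(X;\Q)$. Thus $\ell(X)$ is the largest $k\leq n$ for which some product of $k$ degree-one classes is non-zero in
$$
H^*(X;\Q)\big/(\omega_1,\omega_2,\dots;\,c_1,c_3,c_5,\dots).
$$
For $X(B)$ this number is $n$. For a linear symplectic form on $T^{2n}$ with $\Q$-linearly independent coefficients, it is $1$.
\end{example}

\section{Embedded cobordisms}
In this section $m\geq3$ is the dimension of the cobordism. Gradings in $\C^m$ are taken with respect to $dz_1\wedge\dots\wedge dz_m$.

\subsection{Loose Legendrians}
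For a self-transverse immersion $f$ of a connected oriented $m$-manifold in $\C^m$, let $I(f)$ be the number of double points. They are counted with signs if $m$ is even, and modulo $2$ if $m$ is odd. We refer to \cite{Mur} for loose Legendrians. We need the following special case of the theorem of Eliashberg--Murphy.

\begin{thm}[{\cite[Theorem 2.3]{EMu}}]\label{thm:caps}
Let $f:Z\to\C^m\setminus\{0\}$ be a proper, exact, self-transverse Lagrangian immersion of a connected oriented manifold, with finitely many double points. Suppose that $I(f)=0$, and that near $0$ the immersion is the cone over a connected loose Legendrian in $S^{2m-1}$. If $m=3$, suppose also that the complement of $f(Z)$ contains arbitrarily large symplectic balls. Then $f$ can be deformed to an embedding by a compactly supported homotopy of Lagrangian immersions.
\end{thm}

To remove the cone point afterwards, we use the following filling. For $m=3$ it is the construction behind \cite[Corollary 1.6]{EEMS}.

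\begin{lem}\label{lem:filling}
There is a properly embedded Spin Lagrangian $W\subset\C^m$ with vanishing Maslov class which, outside a compact set, is the cone over a closed connected loose Legendrian $\Lambda\subset S^{2m-1}$.
\end{lem}
\begin{proof}
Identify the symplectization of a jet space $J^1Y$ with $T^*(Y\x\R_{>0})$, so that the cylinder over the $1$-jet of $h$ is the graph of $d(th)$.

First let $Y=\R^2$, and let $h_0=(1-|x|^2)^{3/2}$ on the unit disc. The graphs of $\pm h_0$ form the front of the Legendrian unknot. Choose a non-decreasing function $\rho(t)$ that is negative for small $t$, equals $1$ for $t\geq1$, and has $0$ as a regular value. The two-valued function $\pm t(\rho(t)-|x|^2)^{3/2}$ generates a Lagrangian disc filling the unknot. The disc is embedded, because the $t$-derivative does not vanish away from the cusps.

Now stabilize the unknot as in \cite[Section 2.1]{EEMS}. This deforms $h_0$, on a small disc near the cusp edge, through functions $h_s$ that are independent of $s$ for $s\leq0$ and for $s\geq1$. A non-degenerate local minimum is created, and its value $v(s)$ crosses zero once, with $v'<0$. No other interior critical value meets zero. The Legendrian sphere with front $\pm h_1$ is loose.

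Continue the disc over $t\geq1$ using the functions $\pm t\,h_{\epsilon\log t}(x)$. The double points are the interior solutions of
$$
d_xh_s=0,\qquad h_s+\epsilon\,\partial_sh_s=0,\qquad s=\epsilon\log t .
$$
For small $\epsilon>0$ there is exactly one, by the implicit function theorem. There the function $t\,h_{\epsilon\log t}$ has positive definite Hessian in $x$, and $t\,v(\epsilon\log t)$ has second derivative $\frac{\epsilon}{t}(v'+\epsilon v'')<0$. So the critical point is non-degenerate of Morse index $1$.

For two sheets joined by a cusp, a critical point of index $i$ of their difference gives a double point whose two degrees, one for each ordering of the branches, are $i+1$ and $m-i-1$. (For the Whitney sphere, $i=m$ and the degrees are $m+1$ and $-1$.) Here $m=3$ and $i=1$, so the degrees are $2$ and $1$. Polterovich surgery \cite{Pol} at a point of degree one preserves the grading \cite[Section 2]{Sei}. It produces an embedded Maslov-zero filling $W^3$ of the loose sphere, in agreement with \cite[Corollary 1.6]{EEMS}. Being an orientable $3$-manifold, $W^3$ is Spin.

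For general $m$, let $W$ be the product of $W^3$ with the zero section of $T^*T^{m-3}$. It is Spin, has vanishing Maslov class, and fills a connected Legendrian in $J^1(\R^2\x T^{m-3})$. This Legendrian is loose. Indeed, let $\psi$ be a loose chart for the sphere, with $\psi^*\alpha=e^{\kappa}\alpha_0$ for the respective contact forms. Let $q$ range over a copy of $\R^{m-3}$ in $T^{m-3}$. Then
$$
(w,q,p)\mapsto(\psi(w),q,e^{\kappa(w)}p)
$$
is a contact embedding of the product of the chart with $T^*\R^{m-3}$, and this product contains a loose chart.

Finally, embed $\R^2\x T^{m-3}$ as an open subset of $\R^{m-1}$, and embed $J^1\R^{m-1}$ in $S^{2m-1}$ as a Darboux chart. Passing to symplectizations places $W$ in $\C^m\setminus\{0\}$. Looseness is preserved. So is the Maslov class, because the symplectization of $J^1\R^{m-1}$ is contractible.
\end{proof}

\subsection{Removing a double point of any degree}

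\begin{prop}\label{prop:resolve}
Equip $\Pi_0=\R^m$ and $\Pi_1=i\R^m$ with arbitrary orientations and gradings. There is a properly embedded, oriented, graded, Spin Lagrangian in $\C^m$ that agrees with $\Pi_0\cup\Pi_1$, with these orientations and gradings, outside a compact set.
\end{prop}
\begin{proof}
Translate $\Pi_0\cup\Pi_1$ so that it misses the origin. Let $W$ and $\Lambda$ be as in Lemma~\ref{lem:filling}. Let $Z$ be the abstract oriented connected sum $W\#\Pi_0\#\Pi_1$, which has three ends.

\emph{Step 1: an exact graded immersion.}
Map the ends of $\Pi_0$ and $\Pi_1$ to $\C^m\setminus\{0\}$ by the inclusion. Map the end of $W$ to the cone over $\Lambda$, running \emph{towards the origin}. This extends to a map on $Z$, since $\C^m\setminus\{0\}$ is $(2m-2)$-connected.

On the ends, the differential trivializes $TZ\otimes\C$. This trivialization extends over each summand. For the planes, use their inclusions. For $W$, use its embedding in $\C^m$: on the end, the two trivializations differ up to homotopy by reversal of the radial vector, which is undone by multiplying that vector by $e^{i\theta}$ for $0\leq\theta\leq\pi$. Stable trivializations pass to connected sums because the unitary group is connected. They destabilize relative to the ends because $U/U(m)$ is $2m$-connected. So we obtain a trivialization $\Phi$ of $TZ\otimes\C$ extending the given one.

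The phase $\sigma:Z\to S^1$ of $\Phi$ has prescribed real lifts on the two planar ends. It also has a lift on the third end, since $W$ has vanishing Maslov class. Extend these lifts to any function $\vartheta:Z\to\R$, and multiply $\Phi$ by $\operatorname{diag}(e^{i\vartheta}/\sigma,1,\dots,1)$. This does not change $\Phi$ on the ends, and makes $\vartheta$ a grading. The relative h-principle for exact Lagrangian immersions \cite[Chapter 16]{EMi} now gives an exact graded immersion $f:Z\to\C^m\setminus\{0\}$ with the prescribed ends. We may take it to be self-transverse.

\emph{Step 2: arranging that $I(f)=0$.}
Let $Q$ be a closed connected Spin manifold with an exact, self-transverse, Maslov-zero immersion in $\C^m$. Place a copy of it, away from the origin, so that it meets $f(Z)$ transversely in a non-empty set. Perform Polterovich surgery at one intersection point, always using the same model handle. The neck is separating and simply connected. Hence the resulting immersion of $Z\#Q$ is exact, and the orientation and grading of $Z$ extend over it. The total intersection number of $Q$ with $Z$ is zero. Therefore $I$ changes by $I(Q)-\delta$, where the sign $\delta=\pm1$ of the removed point depends only on the model handle.

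Suppose that $m$ is even, so that $m\geq4$. Then $I(Q)=\pm\chi(Q)/2$, with a sign depending only on $m$, because the normal bundle of $Q$ is its cotangent bundle. Connected sums of copies of $S^1\x S^{m-1}$ and $S^2\x S^{m-2}$ realize every even Euler characteristic. They are stably parallelizable, so they have exact Maslov-zero immersions by the argument of Step 1. Thus we can change $I$ by any integer.

Suppose that $m$ is odd. The product of $m$ figure-eight curves of zero signed area is exact and has vanishing Maslov class. Its unordered pairs of distinct points with the same image form a clean family, consisting of tori of positive dimension and $2^{m-1}$ isolated pairs. After perturbation, each component contributes its Euler characteristic modulo $2$. This gives a $Q$ with $I(Q)=0$, which changes the parity of $I$.

In either case we may assume that $I(f)=0$.

\emph{Step 3: the embedding.}
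Outside a bounded set, $f(Z)$ is a pair of planes, so its complement contains arbitrarily large balls. By Theorem~\ref{thm:caps} we can deform $f$ to an embedding without moving the ends. The grading is carried along, and is unchanged on the ends. In a small ball about the origin the image is the cone over $\Lambda$. Replace this cone by a rescaled copy of $W$.

The result is embedded. Its orientation and grading extend over $W$, because $W$ has vanishing Maslov class and $\Lambda$ is connected. As a manifold, it is the connected sum of $\Pi_0$, $\Pi_1$, the double of the compact part of $W$, and possibly $Q$. It is therefore Spin. Translating back completes the proof.
\end{proof}

\begin{thm}\label{thm:embedded}
Let $n\geq2$. If embedded branes satisfy $\sum L_i^-=\sum L_j^+$ in $\Cob(X)$, then there is an embedded cobordism with brane structure from $(L_i^-)$ to $(L_j^+)$.
\end{thm}
\begin{proof}
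Take the cobordism $V$ given by Lemma~\ref{lem:generic}, of dimension $m=n+1\geq3$. Choose disjoint Darboux balls about its double points, in each of which $V$ is $\R^m\cup i\R^m$. The two planes are oriented by $V$. In setting (c) they are also graded, since on a ball the complex volume form is homotopic to the standard one. In settings (a) and (b), grade them arbitrarily.

In each ball, replace the two planes by a sufficiently small rescaling of the Lagrangian of Proposition~\ref{prop:resolve}. The result is an embedded cobordism with the same ends. The orientation and the grading extend over it by construction. The Spin structure extends because the inserted pieces are Spin and are attached along spheres $S^{m-1}$, each of which has a unique Spin structure.
\end{proof}

\end{document}
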